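\documentclass[eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abar}{\bar\alpha_s}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Gluon HBT beyond boost invariance, or which radius is measured at large rapidity separations in p-A collisions?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the Hanbury-Brown-Twiss peak of two gluons produced in a p-A collision to all orders in $\tau=\alpha_sN_c\Delta Y/\pi$, where $\Delta Y$ is their rapidity separation. At order $1/N_c^2$, and with all multiple scatterings included, the exchange term of the two-gluon spectrum obeys a closed linear evolution equation. We solve it for emission points whose distance $r$ is much larger than the inverse saturation momentum of the nucleus. The evolution multiplies the distribution of these points by $(Q_sr)^{-2\tau}$ and otherwise changes only the normalization of the angle-averaged peak. For a Gaussian proton of gluonic size $R$ the HBT radius is $R\sqrt{1-\tau}$. The peak develops a power-law tail and merges with the background at $\Delta Y=\pi/(\alpha_sN_c)$.
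\end{abstract}

\maketitle

\section{Introduction}

The ridge seen in p-p and p-Pb collisions at the LHC \cite{ridge} extends over several units of rapidity. In the Color Glass Condensate (CGC), two effects of quantum statistics produce correlations of such range. One is the Bose enhancement of the incoming gluons \cite{BE}. The other is the Hanbury-Brown-Twiss (HBT) interference of the outgoing ones \cite{KW,source}.

Altinoluk, Armesto, Beuf, Kovner and Lublinsky \cite{source} proposed to use the second effect to measure the gluonic size $R$ of the proton. The nucleus breaks the field of the proton into $N_S=Q_s^2R^2\gg1$ incoherent emitters, where $Q_s$ is its saturation momentum. For a Gaussian profile and transverse momenta $p$ and $k$ this gives
\begin{equation}\label{old}
C(p,k)=1+\frac{1}{N_c^2-1}\left[e^{-R^2(p-k)^2}+(k\to-k)\right].
\end{equation}
The calculation has since been extended to the full emission vertex on a dense target, and to three and more gluons \cite{AAKL,AAA} (see \cite{review} for a review). These results are boost invariant. They omit the gluons emitted between the observed rapidities $Y_1>Y_2$, and so are of zeroth order in
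\begin{equation}
\tau=\abar\,\Delta Y,\qquad \abar=\alpha_sN_c/\pi,\qquad \Delta Y=Y_1-Y_2 .
\end{equation}
In \cite{source} the signal was expected to survive until $\Delta Y\sim1/\alpha_s$.

A formalism for production at finite $\tau$ exists \cite{JMK,HWS,KL,IT,LR}, and we rely on it. It has been worked out in the dipole limit and for two particles produced from one ladder. For the two-ladder term, which contains the HBT peak, the results are more limited. In \cite{DGLV} the evolution between the gluons was treated in a Gaussian approximation, in which the color charges already present are left unchanged. Numerical studies of the JIMWLK evolution found a decorrelation rate that depends on the size of the system \cite{Lappi}, and a fast decorrelation of the momentum anisotropy \cite{SSS}. Closest to our work, Gotsman and Levin \cite{GL1} observed that the interference diagram involves color octet exchange between the two rapidities and must carry a Sudakov factor. They estimated this factor from gluon reggeization with a fixed infrared scale, and later studied the rapidity dependence of azimuthal harmonics using BFKL Pomerons \cite{GL2}. A related suppression is known for color correlated double parton distributions \cite{DPD}. To our knowledge the shape of the HBT peak at finite $\tau$, which decides what radius is measured, has not been obtained.

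Here we derive it for a dense target. For the Gaussian profile the peak in Eq.~(\ref{old}) is replaced, up to normalization, according to
\begin{equation}\label{new}
e^{-R^2q^2}\ \longrightarrow\ \frac{\Gamma(1-\tau)}{(4N_S)^{\tau}}\;{}_1F_1(1-\tau;1;-R^2q^2),\qquad q=p-k,\quad 0\le\tau<1 .
\end{equation}
The result for an arbitrary profile is Eq.~(\ref{main}).

The plan is the following. Sec.~\ref{basics} recalls the formalism and lists our assumptions. In Sec.~\ref{evolution} we derive a closed evolution equation for the exchange term, valid for any $N_S$. In Sec.~\ref{hbt} we solve it for $N_S\gg1$ and obtain the correlation function and the HBT radius. Sec.~\ref{graphs} compares the result with the diagrammatic calculations, and Sec.~\ref{disc} discusses its use and its limits.

\section{Basics of two-gluon production at unequal rapidities}
\label{basics}

All vectors are transverse, and $\int_x\equiv\int d^2x$. We write $K^i(x)=x^i/x^2$, with $K(0)=0$, and abbreviate $K_x\equiv K(z-x)$, where $z$ is the position of an emitted gluon. The fundamental and adjoint Wilson lines of the target are $V_x$ and $U_x$. The generators $e^a$ are antihermitian, and
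\begin{equation}\label{fierz}
\tr e^ae^b=-\tfrac12\delta^{ab},\qquad e^aXe^a=-\tfrac12\tr X+\tfrac{1}{2N_c}X .
\end{equation}
The emission of a gluon at $z$ is generated by the first order differential operator
\begin{equation}\label{Q}
\cQ^{ia}_z\,V_x=K^i_x\left(V_x\,\tilde e^{\,a}-e^a\,V_x\right),\qquad \tilde e^{\,a}=V_z^\dagger e^aV_z .
\end{equation}
The operator $\bar\cQ$ acts in the same way on the Wilson lines $\bar V$ of the conjugate amplitude.

For a dilute projectile, in the leading logarithmic approximation, the two-gluon spectrum is given by Eq.~(3.19) of \cite{KL}. In the normalization of \cite{IT} it reads
\begin{align}
{\cal P}_2(p,k)&\equiv\frac{dN}{dY_1d^2p\,dY_2d^2k}
=\kappa^2\left\langle{\cal O}(k)\,e^{\Delta Y H}\,{\cal O}(p)\,\Sigma[V,\bar V]\Big|_{\bar V=V}\right\rangle,\qquad \kappa=\frac{\alpha_s}{4\pi^4},\label{master}\\
{\cal O}(k)&=\int_{z,\bar z}e^{-ik\cdot(z-\bar z)}\,\cQ^{ia}_z\bar\cQ^{ia}_{\bar z},\qquad
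H=\frac{\alpha_s}{2\pi^2}\int_z\left(\cQ^{ia}_z+\bar\cQ^{ia}_z\right)^2 .
\end{align}
The target average is taken at $Y_2$. The functional $\Sigma$ is the overlap of the projectile states scattered on $V$ and on $\bar V$, with all partons faster than $Y_1$ included in the projectile.

Since $H$ is a sum of squares of vector fields, $e^{\Delta YH}$ is the average over a Langevin flow $V\to V(\tau)$, driven by the same noise for $V$ and $\bar V$ \cite{IT}. By the chain rule, each vertex in ${\cal O}(k)$ then acts as a variation $\delta V_u(\tau)=V_u(\tau)\,\theta_u(\tau)$ of the evolved Wilson lines. Using $\int_ze^{-ik\cdot z}K^i(z)=-2\pi ik^i/k^2$, the vertex with momentum $-k$ gives
\begin{equation}\label{theta0}
\theta^{jc}_u(0)=\int_se^{ik\cdot s}\,\Gamma^j_{-k}(s-u)\,V_s^\dagger e^cV_s,\qquad
\Gamma^j_k(x)=K^j(x)+2\pi i\,\frac{k^j}{k^2}\,\delta^{(2)}(x).
\end{equation}
We denote by $\bar\theta$ the same variation with $k\to-k$. Varying Eq.~(\ref{Q}), with $\delta\tilde e^{\,a}=[\tilde e^{\,a},\theta_z]$, shows how the flow transports these variations:
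\begin{equation}\label{Qtheta}
\cQ^{ia}_z\,\theta_u=K^i_u\,[\tilde e^{\,a},\theta_z-\theta_u].
\end{equation}
This is the linear evolution of the Lie derivatives found in \cite{IT,LR}. The average of any function of $V$, $\theta$ and $\bar\theta$ evolves with the generator $\frac{\alpha_s}{2\pi^2}\int_z\cQ^{ia}_z\cQ^{ia}_z$, where $\cQ$ acts by Eqs.~(\ref{Q}) and (\ref{Qtheta}).

A variation $\theta=\theta^be^b$ acting on $\Sigma$ brings down $\pm i\int_u\rho^b_u\theta^b_u$, where $\rho$ is the color charge density of the projectile. As in \cite{source,AAKL} we keep the term in which all four vertices act on $\Sigma$. It describes production from two ladders and is the leading term when the projectile contains many charges. It equals
\begin{equation}\label{classical}
{\cal P}_2=\kappa^2\left\langle|J_1(p)|^2\,|J_2(k)|^2\right\rangle,
\end{equation}
where the average is over $\rho$, the target and the noise, and
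\begin{equation}
J_1^{ia}(p)=\int_{x,w}e^{-ip\cdot x}\,\Gamma^i_p(x-w)\,U^{ab}_x(\tau)\rho^b_w,\qquad
J_2^{jc}(k)^*=\int_u\rho^b_u\,[\theta^{jc}_u(\tau)]^b .
\end{equation}

We work at fixed coupling, to order $1/N_c^2$ in the correlation function, and for $p,k\sim Q_s$. About the two hadrons we assume the following.

The projectile is Gaussian, $\langle\rho^a_w\rho^b_u\rangle=\delta^{ab}\mu^2(w,u)$, and color neutral, $\int_u\mu^2(w,u)=0$. The covariance $\mu^2$ has size $R$ and is otherwise arbitrary.

The target is uniform and saturated. Let $S_{12}=\langle\tr V_1V_2^\dagger\rangle/N_c$ and $Q_{1234}=\langle\tr V_1V_2^\dagger V_3V_4^\dagger\rangle/N_c$. At $Y_2$ the dipole $S$ is real and falls faster than any power at distances beyond $1/Q_s$. For $r=|x-\bar x|\gg1/Q_s$ the quadrupole splits into two dipoles,
\begin{equation}\label{cluster}
Q_{xs\bar s\bar x}=S_{xs}S_{\bar s\bar x}+O\!\left(1/Q_sr\right),
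\end{equation}
and the correction also falls rapidly with $Q_s|x-s|$ and $Q_s|\bar x-\bar s|$. This is the picture of independent emitters used in \cite{source,AAKL}. It holds in the McLerran-Venugopalan model \cite{MV}, where at large $N_c$, with $L=-\ln S$ \cite{JMK,DMXY},
\begin{equation}
Q_{1234}=S_{12}S_{34}-(L_{14}+L_{23}-L_{13}-L_{24})\int_0^1dt\,(S_{12}S_{34})^{t}(S_{14}S_{23})^{1-t}.
\end{equation}
For distant pairs the bracket is a second difference of $L(r)$ and the integral is of order $1/L(r)$, so the correction is in fact $O(1/Q_s^2r^2)$.

These properties are assumed only at $Y_2$. At higher rapidity $S$ follows from the Balitsky-Kovchegov (BK) equation \cite{BK}. Its rapid falloff persists at each order in $\tau$, because one of the two daughter dipoles is always at least half as large as the parent.

\section{The evolution of the exchange term}
\label{evolution}

Since $J_2(k)=J_2(-k)^*$, the three Wick contractions of Eq.~(\ref{classical}) are
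\begin{equation}\label{wick}
{\cal P}_2/\kappa^2=\left\langle\langle|J_1|^2\rangle_\rho\,\langle|J_2|^2\rangle_\rho\right\rangle+\cE(p,k)+\cE(p,-k),\qquad
\cE(p,k)=\sum_{ia,jc}\left\langle\left|\langle J_1^{ia}J_2^{jc\,*}\rangle_\rho\right|^2\right\rangle .
\end{equation}
We call the first term direct and $\cE$ the exchange term. Define the six-point function
\begin{equation}\label{Xi}
\Xi(x,u,y;\bar x,\bar u,\bar y)=-\frac{2}{N_c^2}\left\langle\tr\left[V_x\,\theta^{jc}_u\,V_y^\dagger\,V_{\bar y}\,\bar\theta^{jc}_{\bar u}\,V^\dagger_{\bar x}\right]\right\rangle ,
\end{equation}
with all fields taken at $\tau$. In terms of it,
\begin{equation}\label{EXi}
\cE=N_c^2\int_{x,u,\bar x,\bar u}e^{-ip\cdot(x-\bar x)}\,g^i(x,u)\,g^{i}(\bar x,\bar u)^*\;\Xi(x,u,x;\bar x,\bar u,\bar x),\qquad
g^i(x,u)=\int_w\Gamma^i_p(x-w)\,\mu^2(w,u).
\end{equation}
Eqs.~(\ref{fierz}) and (\ref{theta0}) give the initial condition at large $N_c$,
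\begin{equation}\label{Xi0}
\Xi\big|_{\tau=0}=\int_{s,\bar s}e^{ik\cdot(s-\bar s)}\,\Gamma^j_{-k}(s-u)\,\Gamma^j_k(\bar s-\bar u)\;Q_{xs\bar s\bar x}\,Q_{sy\bar y\bar s}.
\end{equation}

To evolve $\Xi$ we need $\cQ^2$, which is the second derivative in $\epsilon$ of the flow $e^{\epsilon\cQ}$ at fixed $z$, $i$ and $a$. This flow leaves $V_z$ and $\theta_z$ unchanged. Suppressing $i$ and $a$, Eqs.~(\ref{Q}) and (\ref{Qtheta}) therefore integrate to
\begin{equation}
V_x\to e^{-\epsilon K_xe}\,V_x\,e^{\epsilon K_x\tilde e},\qquad
\theta_u\to\theta_z+e^{-\epsilon K_u\tilde e}(\theta_u-\theta_z)\,e^{\epsilon K_u\tilde e}.
\end{equation}
It is convenient to introduce the operator $\hat K_uf(u)=K_u[f(u)-f(z)]$. It annihilates $\theta_z$ and multiplies $\theta_u-\theta_z$ by $K_u$. We also set
\begin{equation}
A=K_x-\hat K_u,\qquad \bar A=K_{\bar x}-\hat K_{\bar u},\qquad B=K_x-K_{\bar x}.
\end{equation}
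The matrices $\theta$ and $\bar\theta$ divide the trace in Eq.~(\ref{Xi}) into two sides. On the side containing $x$ and $\bar x$ the flow acts as
\begin{equation}\label{side}
V^\dagger_{\bar x}V_x\ \to\ e^{-\epsilon\bar A\tilde e}\;V^\dagger_{\bar x}\;e^{-\epsilon Be}\;V_x\;e^{\epsilon A\tilde e},
\end{equation}
and on the side containing $y$ and $\bar y$ it acts analogously.

Eq.~(\ref{Qtheta}) is linear, so $\theta^c$ and $\bar\theta^c$ always remain sums of terms of the form $Xe^cX'$. The sum over $c$ thus closes each side into a separate trace. If the two generators in $\cQ^2$ are on the same side, Eq.~(\ref{fierz}) gives three traces. If they are on opposite sides it gives one trace, which is smaller by $1/N_c^2$ and can be dropped. On one side the leading contractions are
\begin{gather}
e^ae^a=\tilde e^{\,a}\tilde e^{\,a}\to-\frac{N_c}{2},\qquad
\tilde e^{\,a}V^\dagger_{\bar x}V_x\tilde e^{\,a}\to-\frac{N_c}{2}S_{x\bar x},\nonumber\\
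V^\dagger_{\bar x}e^aV_x\tilde e^{\,a}\to-\frac{N_c}{2}S_{xz}\,V^\dagger_{\bar x}V_z,\qquad
\tilde e^{\,a}V^\dagger_{\bar x}e^aV_x\to-\frac{N_c}{2}S_{z\bar x}\,V^\dagger_zV_x ,
\end{gather}
where the new trace has been replaced by its average, as is appropriate at large $N_c$. Differentiating Eq.~(\ref{side}) twice we find
\begin{align}\label{evol}
\partial_\tau\Xi=-\frac{1}{4\pi}\int_z\Big\{&\left(A^2+\bar A^2+B^2\right)\Xi-2S_{xz}\,A\!\cdot\!B\;\Xi_{x\to z}+2S_{z\bar x}\,\bar A\!\cdot\!B\;\Xi_{\bar x\to z}\nonumber\\
&-2S_{x\bar x}\,A\!\cdot\!\bar A\;\Xi_{\bar x\to x}\Big\}+\left(x,\bar x\to y,\bar y\right).
\end{align}
A subscript indicates a replacement in the argument of $\Xi$ only, and not in the kernel.

Eq.~(\ref{evol}) is closed and linear. Its kernel involves the target only through the BK dipole at $\tau$. The double poles at $z=x,\bar x,u,\bar u$ multiply differences of $\Xi$ which vanish there, so it is ultraviolet finite. The infrared logarithms in Eqs.~(\ref{Xi0}) and (\ref{evol}) are independent of $u$ or of $\bar u$. The evolution preserves this property, and color neutrality removes such terms from Eq.~(\ref{EXi}).

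Two limits check the equation. For $x=\bar x$ and $y=\bar y$ the Wilson lines cancel in Eq.~(\ref{Xi}). Eq.~(\ref{evol}) then becomes $\partial_\tau\Xi=-\frac{1}{2\pi}\int_z(\hat K_u-\hat K_{\bar u})^2\,\Xi$. This is the BFKL equation, as required for the single inclusive spectrum of the slower gluon. If instead we set $\hat K=0$, each side reduces to the evolution of the mixed quadrupole in Eq.~(4.19) of \cite{KL}.

\section{The gluon HBT at large rapidity separation}
\label{hbt}

By Eq.~(\ref{EXi}), a structure in $p$ narrower than $Q_s$ can only come from $r=|x-\bar x|\gg1/Q_s$. To isolate this region, let $\vartheta_x=1$ for $|z-x|<1/Q_s$ and $\vartheta_x=0$ otherwise, with $Q_s$ fixed at its value at $Y_2$. The integral of the dipole kernel is
\begin{equation}
\int_z\left[B^2-\vartheta_xK_x^2-\vartheta_{\bar x}K_{\bar x}^2\right]=2\pi\ln\left[Q_s^2(x-\bar x)^2\right].
\end{equation}
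Hence Eq.~(\ref{evol}) can be rewritten, without approximation, as
\begin{equation}\label{split}
\partial_\tau\Xi=\left[\cH+\bar\cH-\ln\left(Q_s^2|x-\bar x||y-\bar y|\right)+\cR\right]\Xi ,
\end{equation}
where
\begin{align}
\cH f&=-\frac{1}{4\pi}\int_z\left\{\left(A^2+\vartheta_xK_x^2\right)f-2S_{xz}\,K_x\!\cdot\!A\;f_{x\to z}\right\}+(x\to y),\label{H}\\
\cR\,\Xi&=-\frac{1}{2\pi}\int_z\left\{S_{xz}\,K_{\bar x}\!\cdot\!A\;\Xi_{x\to z}+S_{z\bar x}\,K_x\!\cdot\!\bar A\;\Xi_{\bar x\to z}-S_{x\bar x}\,A\!\cdot\!\bar A\;\Xi_{\bar x\to x}\right\}+(x,\bar x\to y,\bar y).\label{R}
\end{align}
The operator $\cH$ acts only on $(x,u,y)$, and $\bar\cH$ is the same operator acting on $(\bar x,\bar u,\bar y)$. They describe the two emitters separately, and we study them first.

\subsection{A single emitter}
\label{single}

Define $\Theta^j(x,u,y)$ by
\begin{equation}\label{Theta}
\partial_\tau\Theta^j=\cH\,\Theta^j,\qquad
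\Theta^j\big|_{\tau=0}=\int_se^{ik\cdot s}\,\Gamma^j_{-k}(s-u)\,S_{xs}S_{sy}.
\end{equation}
The point $u$ is the position of a charge in the proton, so we need $\Theta$ at $|x-u|$ up to $R$. Individual terms in $\cH$ contain $\ln(Q_s|x-u|)$. If these logarithms survived, they would give an additional dependence on the size and shape of the proton. We now show that they cancel at every order in $\tau$. The argument uses the M\"obius invariance of the dipole kernel \cite{Lipatov}.

Put the origin at $x$ and let $u'=u/u^2$. We call a function $f(x,u,y)$ {\it localized} if\footnote{We also take $f$ to be H\"older continuous, which makes the subtracted integrals at $z=x,y,u$ converge. Kernels with a logarithmic singularity preserve H\"older continuity, with an arbitrarily small loss in the exponent.}
\begin{itemize}
\item[(a)] it falls faster than any power of $Q_s|x-y|$, and
\item[(b)] it is a smooth function of $u'$ near $u'=0$, and vanishes at $u'=0$.
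\end{itemize}
Condition (b) does not depend on the origin, because a translation of $u$ is a smooth map of $u'$ which fixes $u'=0$. The basic example is
\begin{equation}\label{Kinv}
K(z-u)=\frac{u'^2z-u'}{1-2z\cdot u'+z^2u'^2},
\end{equation}
which satisfies (b) at fixed $z$. It still does so after integration over $z$ with a rapidly falling weight. The initial condition in Eq.~(\ref{Theta}) is therefore localized.

We claim that $\cH f$ is localized whenever $f$ is. It suffices to consider the terms written out in Eq.~(\ref{H}). Property (a) is preserved because $x$ is displaced only with the weight $S_{xz}$. For property (b) we use the explicit expressions
\begin{align}
A^2f&=(K_x-K_u)^2f(x,u,y)+(2K_x-K_u)\!\cdot\!K_u\,f(x,z,y),\nonumber\\
Af_{x\to z}&=(K_x-K_u)f(z,u,y)+K_u\,f(z,z,y).
\end{align}

Consider first the short range part of $\cH f$. It consists of the term with $S_{xz}$, and of the other terms restricted to $|z|<1/Q_s$. Here $u$ enters only through $f$ and $K_u$, and every term contains either $f$ evaluated at $u$ or a factor $K_u$. By Eq.~(\ref{Kinv}) this part satisfies (b).

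What remains is the integral of $A^2f$ over $|z|>1/Q_s$. Showing only the middle argument of $f$, we have $A^2f=(K_x-K_u)^2[f(u)-f(z)]+K_x^2f(z)$. Under the inversion $z'=z/z^2$,
\begin{equation}
(K_x-K_u)^2\,d^2z=\frac{u^2\,d^2z}{z^2(z-u)^2}=\frac{d^2z'}{(z'-u')^2},\qquad K_x^2\,d^2z=\frac{d^2z'}{z'^2}.
\end{equation}
Regarding $f$ as a function of the inverted variable,
\begin{equation}\label{far}
\int_{|z|>1/Q_s}d^2z\;A^2f=\int_{|z'|<Q_s}d^2z'\left\{\frac{f(u')-f(z')}{(u'-z')^2}+\frac{f(z')}{z'^2}\right\}.
\end{equation}
This vanishes at $u'=0$, where the two terms cancel. The second term is a constant. In the first, separate a small disc around $z'=u'$ with a smooth cutoff. Inside the disc, integrating over $z'-u'$ moves all derivatives with respect to $u'$ onto $f$. Outside it the kernel is smooth. Thus Eq.~(\ref{far}) is smooth near $u'=0$, which proves the claim.

The cancellation is easy to see for the leading tail, $f=K(u)=u'$. The two terms in $A^2f$ separately give $\pm2\pi\ln(Q_s|u|)\,K(u)$ to logarithmic accuracy, whereas Eq.~(\ref{far}) equals exactly $\pi K(u)$ by the Gauss law.

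By induction, $\Theta$ is localized at every order in $\tau$. Translation invariance and Taylor expansion in $u'$ then give
\begin{equation}\label{tail}
\Theta^j(x,u,x)=e^{ik\cdot x}\,\psi^j(x-u),\qquad
\psi^j(\xi)=K^l(\xi)\,h^{lj}(k,\tau)+O(\xi^{-2})\quad\mbox{for}\ Q_s|\xi|\gg1 .
\end{equation}
The $2\times2$ matrix $h$ is determined by Eq.~(\ref{Theta}) and does not depend on the projectile. At $\tau=0$ it equals $\delta^{lj}D(k)$, where $D(k)=\int_se^{ik\cdot s}S^2(s)$ is the Fourier transform of the adjoint dipole.

\subsection{The gluon correlation function}

We now solve Eq.~(\ref{split}) for $y$ near $x$, $\bar y$ near $\bar x$ and $r\gg1/Q_s$. Write
\begin{equation}\label{ansatz}
\Xi=\cN\left[\Theta^j(x,u,y)\,\Theta^j(\bar x,\bar u,\bar y)^*+\chi\right],\qquad
\cN=\left(Q_s^2|x-\bar x||y-\bar y|\right)^{-\tau}.
\end{equation}
The factor $\cN$ removes the logarithm from Eq.~(\ref{split}), and the remainder $\chi$ obeys
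\begin{equation}\label{chi}
\partial_\tau\chi=(\cH+\bar\cH)\chi+\cR'\left(\Theta^j\Theta^{j*}+\chi\right),\qquad
\cR'=\cN^{-1}(\cH+\bar\cH+\cR)\,\cN-\cH-\bar\cH .
\end{equation}
By Eqs.~(\ref{cluster}) and (\ref{Xi0}), the initial value of $\chi$ is $O(1/Q_sr)$ and is localized in each set of variables. The operator $\cR'$ has three kinds of terms. We list those on the $x$ side, the others being the same.
\begin{itemize}
\item The term with $S_{x\bar x}$ falls faster than any power of $r$. Further evolution does not change this, since all other steps displace $x$ and $\bar x$ only with the weight $S$.
\item The first two terms of Eq.~(\ref{R}) are of short range. In the first, $S_{xz}$ keeps $z$ near $x$, so that $K_{\bar x}=K(x-\bar x)+O(|z-x|/r^2)$ is of order $1/r$. In the second the same holds for $K_x$.
\item $\cH$ fails to commute with $\cN$ only through the replacement $x\to z$, which again comes with $S_{xz}$. The mismatch is $(|z-\bar x|/r)^{-\tau}-1=O(|z-x|/r)$. The same applies to $\bar\cH$.
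\end{itemize}
The last two kinds are short range operators of the type treated in Sec.~\ref{single}, multiplied by pure powers of $1/r$. They map localized functions to localized functions and supply a factor $1/Q_sr$. The operators $\cH$ and $\bar\cH$ preserve localized functions and do not depend on $r$. Iterating Eq.~(\ref{chi}), we conclude that $\chi=O(1/Q_sr)$ at every order in $\tau$. In particular the evolution generates no logarithms of $r$ in $\chi$ which could compensate this suppression.

The direct term in Eq.~(\ref{wick}) has no narrow structure at our order. The factor $\langle|J_1|^2\rangle_\rho$ depends on the target through $|\hat S_{x\bar x}|^2$, where $\hat S_{x\bar x}=\tr V_xV^\dagger_{\bar x}/N_c$. Let $Z=\langle|J_2|^2\rangle_\rho/N_c^2$. The covariance of $|\hat S_{x\bar x}|^2$ with $Z$ is $2S_{x\bar x}\,{\rm Re}\,{\rm cov}(\hat S_{x\bar x},Z)$, plus a third cumulant of order $1/N_c^4$. The factor $S_{x\bar x}$ confines it to $r\lesssim1/Q_s$.

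We collect all contributions from $r\lesssim1/Q_s$ in a function $C_{\rm sm}$. It varies with $p$ on the scale $Q_s$, and contains the uncorrelated production and the Bose enhancement. Writing the single inclusive spectra as $\kappa N_c^2\sigma_{1}(p)$ and $\kappa N_c^2\sigma_2(k)$, and inserting Eqs.~(\ref{tail}) and (\ref{ansatz}) in Eq.~(\ref{EXi}), we obtain our main result:
\begin{align}
C(p,k)&=C_{\rm sm}(p,k)+\frac{1}{N_c^2}\,\frac{I(p,k)+I(p,-k)}{\sigma_1(p)\,\sigma_2(k)},\nonumber\\
I(p,k)&=\int_{x,\bar x}e^{-i(p-k)\cdot(x-\bar x)}\;\frac{F^{ij}(x)\,F^{ij}(\bar x)^*}{\left(Q_s|x-\bar x|\right)^{2\tau}},\qquad
F^{ij}(x)=\int_ug^i(x,u)\,\psi^j(x-u).\label{main}
\end{align}
The integrand has relative corrections of order $1/Q_sr$. For $\tau<1$ the integral converges at $x=\bar x$, and extending it to $r\lesssim1/Q_s$ only redefines $C_{\rm sm}$. At $\tau=0$ it is the squared Fourier transform of an emission function $F$, as in the usual HBT formula. For $\tau>0$ it no longer has this form.

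\subsection{The transverse structure of the source and the HBT radius}

Suppose, as in \cite{source}, that the field $b^i_a(x)=\int_wK^i(x-w)\rho^a_w$ of the proton varies slowly on the scale $1/Q_s$. The delta function in $\Gamma_p$ and the $O(\xi^{-2})$ term in Eq.~(\ref{tail}) then give power corrections, and
\begin{equation}\label{F}
F^{ij}(x)=T^{il}(x)\,h^{lj}(k,\tau),\qquad \langle b^i_a(x)\,b^l_c(x)\rangle=\delta_{ac}\,T^{il}(x).
\end{equation}
The positive semidefinite matrix $T$ is the gluon density of the proton, including polarization, at the rapidity $Y_1$ of the faster gluon. The evolution between the two gluons does not distort it.\footnote{For point-like charges, $\mu^2(w,u)=\mu^2(u)\delta^{(2)}(w-u)$ up to a smooth neutralizing term. Eq.~(\ref{tail}) then gives Eq.~(\ref{F}) to leading logarithmic accuracy, with $T^{il}=\frac\pi2\delta^{il}\mu^2(x)\ln N_S$. If the shape of the proton fluctuates from event to event, $P$ below is replaced by its average.}

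Average now over the direction of $q=p-k$ at fixed $k$, for a proton ensemble invariant under rotations and reflections. The angular average of $\int_xT^{il}(x+r)T^{im}(x)$ is proportional to $\delta^{lm}$, so that
\begin{equation}\label{Ibar}
\bar I(q)=\frac12\tr(hh^\dagger)\int d^2r\;\frac{J_0(qr)\,P(r)}{(Q_sr)^{2\tau}},\qquad
P(r)=\int_x\tr\left[T(x+r)\,T(x)\right]\ge0 ,
\end{equation}
where $J_0$ is the Bessel function. The shape $\bar I(q)/\bar I(0)$ is independent of the target and of $k$.

We define the HBT radius by $\bar I(q)/\bar I(0)=1-R_{\rm HBT}^2q^2+\dots$, assuming that $P$ has a finite second moment. Then
\begin{equation}\label{radius}
R^2_{\rm HBT}(\tau)=\frac14\,\frac{\int d^2r\;r^{2-2\tau}P(r)}{\int d^2r\;r^{-2\tau}P(r)} .
\end{equation}
Its derivative in $\tau$ is $-\frac14$ times the covariance of $r^2$ and $\ln r^2$ with the weight $r^{-2\tau}P$. Both functions increase with $r$, so the radius decreases with $\Delta Y$ for every profile.

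If $P$ is non-increasing we can say more. Write $P(r)=\int_r^\infty dm(a)$ with $dm\ge0$, and let $m_s=\int a^{2s}dm(a)$. Then $\int d^2r\,r^{2s-2}P=\pi m_s/s$, and Eq.~(\ref{radius}) equals $\frac{1-\tau}{4(2-\tau)}\,m_{2-\tau}/m_{1-\tau}$. By the H\"older inequality $m_{s+1}/m_s$ is non-decreasing in $s$. Therefore
\begin{equation}\label{bound}
R^2_{\rm HBT}(\tau)\le\frac{2(1-\tau)}{2-\tau}\,R^2_{\rm HBT}(0).
\end{equation}

Finally, take the Gaussian emitter of \cite{source} with unpolarized gluons, $T^{il}=\frac12\delta^{il}\,n_0\,e^{-x^2/2R^2}/(2\pi R^2)$. Then $P\propto e^{-r^2/4R^2}$. Expanding $J_0$ and integrating term by term,
\begin{equation}
\int\frac{d^2r}{4\pi R^2}\,\frac{J_0(qr)\,e^{-r^2/4R^2}}{(Q_sr)^{2\tau}}
=\frac{1}{(4N_S)^\tau}\sum_{n=0}^\infty\frac{\Gamma(n+1-\tau)}{(n!)^2}\,(-R^2q^2)^n .
\end{equation}
The correlation function is
\begin{equation}\label{gauss}
C=C_{\rm sm}+\frac{\lambda}{N_c^2}\,\frac{\Gamma(1-\tau)}{(4N_S)^\tau}
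\left[{}_1F_1\!\left(1-\tau;1;-R^2(p-k)^2\right)+(k\to-k)\right],\qquad
\lambda=\frac{n_0^2\tr(hh^\dagger)}{4\sigma_1\sigma_2}.
\end{equation}
The factor $\lambda$ depends on $N_S$ only through the usual collinear logarithms in the single inclusive spectra. The limits of small and large $qR$ give
\begin{equation}\label{law}
R_{\rm HBT}^2=(1-\abar\Delta Y)\,R^2,\qquad\qquad
\frac{\bar I(q)}{\bar I(0)}\simeq\frac{1}{\Gamma(\tau)\,(qR)^{2(1-\tau)}}\quad\mbox{for}\ \ 1/R\ll q\ll Q_s .
\end{equation}

Over the range $q\sim1/R$ the angular average of $C_{\rm sm}$ changes by $O(1/N_c^2N_S)$, while the peak changes by $O(1/N_c^2N_S^\tau)$. The measured shape thus has relative corrections of order $N_S^{-1/2}$ and $N_S^{\tau-1}$, up to collinear logarithms. For $\tau\ge1$ the height of the peak is controlled by $r\sim1/Q_s$, and it can no longer be separated from the background.

The properties of the signal at finite $\tau$ are therefore the following:
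\begin{itemize}
\item The height of the peak contains the factor $N_S^{-\tau}$. Its range in rapidity is $1/(\abar\ln N_S)$, parametrically shorter than $1/\alpha_s$.
\item The peak probes the proton at the rapidity of the faster gluon, with pairs of emitters weighted by $r^{-2\tau}$.
\item The HBT radius decreases with $\Delta Y$, and the peak merges with the background at $\Delta Y=\pi/(\alpha_sN_c)$.
\item The parallel and antiparallel peaks remain equal.
\end{itemize}

\section{The evolved HBT and glasma graphs}
\label{graphs}

At $\tau=0$, Eq.~(\ref{Theta}) gives
\begin{equation}
\int_\xi e^{-il\cdot\xi}\,\psi^j(\xi)=-2\pi i\left(\frac{l^j}{l^2}+\frac{k^j}{k^2}\right)D(k+l),
\end{equation}
which is the Lipatov vertex times the adjoint dipole. Eq.~(\ref{main}) then reproduces the HBT term in Eq.~(25) of \cite{AAKL}. For the Gaussian emitter $\sigma_1=\sigma_2=n_0D(k)$ near the peak, so that $\lambda=1/2$. Eq.~(\ref{gauss}) reduces to the peaks of Eq.~(\ref{old}), with a factor $1/2$ due to the polarization index, which is omitted in that formula.

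The new factor has a simple interpretation. In the exchange graph the faster gluon leaves the target at $x$ in the amplitude and at $\bar x$ in the conjugate amplitude. For a gluon of momentum $l$ radiated at intermediate rapidity, real emission carries a phase and virtual emission does not. For $1/r\ll l\ll Q_s$ they fail to cancel, and leave
\begin{equation}
\tau\int_{l<Q_s}\frac{d^2l}{\pi l^2}\left(e^{il\cdot(x-\bar x)}-1\right)\simeq-\tau\ln(Q_s^2r^2)=2\,\omega\,\Delta Y,\qquad
\omega=-\frac{\abar}{2}\ln(Q_s^2r^2).
\end{equation}
This is the $B^2$ term of Eq.~(\ref{evol}), and $\omega$ is the gluon Regge trajectory with infrared cutoff $1/r$. Radiation before the scattering is described by the $A^2$ and $\bar A^2$ terms, whose logarithms cancel by Sec.~\ref{single}.

The mechanism is the one identified in \cite{GL1}. There the infrared scale was a constant, taken to be a soft hadronic scale or $Q_s$, so that the Sudakov factor only rescales the peak. In Eq.~(\ref{evol}) the scale is the distance between the emitters, as it is for color octet double parton distributions \cite{DPD}. Because this distance is conjugate to $q$, the shape and the radius change. Power-law HBT shapes have also been discussed for self-similar sources and jet cascades \cite{power}. Here the exponent is set by the rapidity separation.

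It is essential to evolve the vertex of the slower gluon together with the Wilson lines. If $\theta$ is frozen, $A^2$ becomes $K_x^2$ and Eq.~(\ref{evol}) diverges logarithmically at large $z$. This is a dependence on the size of the system of the kind reported in \cite{Lappi}. With the transport of Eq.~(\ref{Qtheta}) included, the decorrelation rate is infrared finite.

\section{Discussion}
\label{disc}

The HBT peak at large rapidity separation still determines the gluonic size of the proton, but its radius is not equal to that size. For orientation, with $\alpha_s=0.2$ and $N_c=3$, Eq.~(\ref{law}) gives $R_{\rm HBT}\approx0.79R$ at $\Delta Y=2$, and the peak disappears at $\Delta Y\approx5$.

The distortion can be removed without a model for either hadron. Inverting Eq.~(\ref{Ibar}), for $r\gg1/Q_s$,
\begin{equation}
P(r)\propto r^{2\abar\Delta Y}\int dq\;q\,J_0(qr)\,\bar I(q).
\end{equation}
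The same relation provides a test. At fixed $Y_1$, the ratio of the Fourier transforms of the peaks measured at separations $\Delta Y$ and $\Delta Y'$ must be a pure power of $r$, with exponent $-2\abar(\Delta Y-\Delta Y')$.

The result has several limitations. It resums the powers of $\alpha_s\Delta Y$ at fixed coupling, and omits terms without a factor $\Delta Y$, including double logarithms $\alpha_s\ln^2N_S$. The shape is sensitive to radiation with $l\sim1/R$, where running coupling and confinement effects may be sizeable in a real proton. As is usual for a factorization formula, the power corrections were estimated order by order in $\tau$. The normalization $h$ is defined by the linear equation (\ref{Theta}), which we have not solved in closed form, although the shape and the radius do not depend on it. Finally, as in \cite{source}, we have left out single-ladder production, final state interactions and hadronization. These would have to be included in a comparison with data.

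\end{document}
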